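\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfA}{\mathbf A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sC}{\mathscr C}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\equi}{\mathrm{equi}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Supp}{Supp}

\title{Equi-dimensionalization with modulus on arbitrary schemes}
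\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that equi-dimensional cycles compute the higher Chow groups with modulus of every separated scheme of finite type over a field, equipped with any Cartier divisor. This holds with integer coefficients, for the simplicial as well as the cubical complex. Kai had proved it for the simplicial complex of an affine scheme with an effective divisor.

It follows that the Suslin homology with modulus of a proper pair agrees in all degrees with its higher Chow group of zero-cycles with modulus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a separated scheme of finite type over a field $k$. When $X$ is affine, Suslin's moving lemma \cite[Th.~2.1]{Suslin} allows one to compute Bloch's higher Chow groups \cite{Bloch} using only those cycles on $X\times\Delta^n$ which are equi-dimensional over $\Delta^n$. Suslin extended this to quasi-projective $X$ assuming resolution of singularities \cite[Th.~3.2]{Suslin}. Over a perfect field, Kelly \cite{Kelly} removed that assumption at the price of inverting the characteristic exponent.

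For the cycles with modulus of Binda--Saito \cite{BS}, the corresponding results have been limited to affine schemes. Kai and Miyazaki \cite{KM} proved a comparison for the cubical complexes, as pro-systems over the thickenings of the divisor. Kai then eliminated the thickenings in the simplicial case:

\begin{theorem}[{Kai \cite[Th.~1.2]{Kai}}]\label{thm:kai}
If $X$ is affine, $D$ is an effective Cartier divisor on $X$ and $t\ge0$, then the inclusion of simplicial cycle complexes $z^\equi_t(X|D,\bullet)\subset z_t(X|D,\bullet)$ is a quasi-isomorphism.
\end{theorem}

We show that the words ``affine'', ``effective'' and ``simplicial'' can all be deleted.

\begin{theorem}\label{thm:main}
Let $X$ be a separated scheme of finite type over a field $k$, let $D$ be any Cartier divisor on $X$, and let $t\ge0$. Then the inclusion
\[
z^\equi_t(X|D,\bullet)\to z_t(X|D,\bullet)
\]
is a quasi-isomorphism, both for the simplicial and for the cubical complexes. (They are defined in \S\ref{sec:complexes}.)
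\end{theorem}

This settles the two problems left open in the closing remarks of \cite{Kai}: the cubical case, and the case of $(X\times\bbP^q,\ D\times\bbP^q-X\times\bbP^{q-1})$ for a fixed $D$. No form of resolution of singularities is used.

Proper schemes are of particular interest, since Suslin homology with modulus $H^S_n(X,D)$ is defined for them. R\"ulling and Yamazaki \cite[\S3]{RY} consider its natural map to the higher Chow group with modulus and observe that it is bijective for $n=0$.

\begin{corollary}\label{cor:suslin}
Let $X$ be proper over $k$ and let $D$ be an effective Cartier divisor whose complement is smooth and equi-dimensional. Then
\[
H_n^S(X,D)\to \mathrm{CH}_0(X|D,n)
\]
is an isomorphism for every $n\ge0$.
\end{corollary}

The moves in \cite{Suslin,KM,Kai} are built from regular functions on $X$, of which a proper scheme has too few. One cannot simply restrict to an affine open subset either, because this forgets the modulus condition along the complement. Indeed, the usual localization sequence fails for Chow groups with modulus \cite{Krishna}.

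Our main tool is a vanishing theorem (Theorem \ref{thm:vanishing}) for presheaves with transfers along finite correspondences of controlled growth at infinity. If every section of such a presheaf is killed by a blow-up, then its singular complex is acyclic. This is a modulus counterpart of a theorem of Friedlander--Voevodsky \cite[Th.~5.5(2)]{FV}, and it permits us to flatten families of cycles. To apply it, we translate a given cycle by a variable vector in an auxiliary affine space $G$. This makes it equi-dimensional as a family of cycles on $X\times G$. As the translation shrinks to zero, the limit cycles lie over the fibers of the original cycle. They therefore satisfy the modulus condition independently of their $G$-coordinate. At that point $G$ can be removed by using functions on affine pieces of $X$, whatever their poles may be.

Several ingredients are adapted from earlier work. The complete intersections of \S\ref{sec:zero} are in the tradition of Chow's moving lemma, and the codimension count is that of Friedlander--Lawson \cite{FL}, in the form used in \cite[\S3]{Kai}. The universal translation is a variant of Kai's universal center. The monomial cubes of \S\ref{sec:translation} come from the proofs of localization by Bloch \cite{BlochLoc} and Levine \cite{LevineLoc}. We find the relevant fan by means of a Hilbert scheme, as in Tevelev's tropical compactifications \cite{Tevelev}.

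\subsection{The cycle complexes}\label{sec:complexes}
All schemes are separated and of finite type over $k$, and closed subsets carry the reduced structure. We write $\bbI^n$ for the algebraic simplex $\Delta^n$ in the simplicial case and for $\square^n=\bbA^n$ in the cubical case. The faces of $\square^n$ are defined by equations $y_i=0$ or $y_i=1$. We count $\bbI^n$ itself as a face, and call a face of codimension one a \emph{facet}.

Compactify $\Delta^n$ to $\overline{\bbI^n}=\bbP^n$ and $\square^n$ to $\overline{\bbI^n}=(\bbP^1)^n$. Let $\infty$ be the reduced divisor at infinity.

Let $U$ be a locally closed subset of $X\setminus|D|$. For a closed subset $V\subset U\times\bbI^n$, write $V_F$ for its part over a face $F$ and $V_y$ for its fiber over a point $y$. We say that $V$ satisfies
\begin{itemize}
\item the \emph{face condition} in dimension $t$, if $\dim V_F\le t+\dim F$ for every face $F$;
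\item the \emph{modulus condition}, if $D\le\infty$ holds on the normalization of the closure in $X\times\overline{\bbI^n}$ of each component of $V$.\footnote{This is the convention of \cite{BS,KM} and, for non-effective $D$, of \cite{Miyazaki}. The inequality is misprinted in the opposite direction in \cite[\S5]{Kai}.}
\end{itemize}
Let $z_t(U;D,n)$ be the free abelian group on the integral $V$ of dimension $n+t$ satisfying both conditions. Those whose fibers over $\bbI^n$ have dimension $\le t$ span the subgroup $z^\equi_t(U;D,n)$. The differential is $\sum(-1)^i\partial_i$ in the simplicial case and $\sum(-1)^{i-1}(\partial_{i,1}-\partial_{i,0})$ in the cubical case. Cubical complexes are taken modulo degenerate elements.

The complexes in Theorem \ref{thm:main} are those for $U=X\setminus|D|$. Note that for a smaller $U$ the closure is still taken over the whole of $X$.

\subsection{Organization of the paper}
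In \S\ref{sec:bounded} we express the modulus condition by valuations and introduce bounded correspondences. Section \ref{sec:zero} proves the theorem for zero-cycles on schemes projective over an affine space. Section \ref{sec:translation} constructs the homotopy given by the universal translation and derives an excision property for zero-cycles. These two results yield the vanishing theorem in \S\ref{sec:vanishing}. The proof of Theorem \ref{thm:main} is completed in \S\ref{sec:proof}.

\section{Bounded correspondences (fixing the notation)}\label{sec:bounded}

The field $k$ is assumed infinite until \S\ref{sec:end}, where this assumption is lifted. Pullbacks and intersections of cycles are the refined ones of \cite[Ch.~6]{Fulton}. They are cycles whenever their supports have the expected dimension, and they commute with one another and with proper pushforward.

\subsection{Norms}
A \emph{valued point} of a scheme is a point with values in an extension field of $k$ endowed with a valuation $|\cdot|$, of any rank, which is trivial on $k$. We enlarge the valued field whenever it is convenient. A \emph{norm} on a scheme $B$ is a function on valued points of the form
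\[
\|b\|=\max(1,|w_1(b)|,\dots,|w_r(b)|),\qquad w_j\in\cO(B).
\]
We give $\Delta^n$ the norm defined by its barycentric coordinates. We give $\square^n$ the norm defined by the square-free monomials, which is $\|y\|=\prod_i\max(1,|y_i|)$. In both cases $(w_j)\colon\bbI^n\to\bbA^r$ is a closed immersion, and face maps preserve norms.

Let $x$ be a valued point of $U$. If $x$ has a center on $X$, put $\|x\|_D=\max(1,|\theta(x)|^{-1})$, where $\theta$ is an equation of $D$ at the center. Otherwise put $\|x\|_D=1$. For a normed scheme $B$, call a point of $U\times B$ \emph{admissible} if $\|x\|_D\le\|b\|$ for all valued points $(x,b)$ lying over it.

The next statement contains the familiar containment lemma \cite[Lem.~2.1]{BS}.

\begin{lemma}\label{lem:valuative}
For an integral closed $V\subset U\times\bbI^n$, the following are equivalent: $V$ satisfies the modulus condition; its generic point is admissible; all its points are admissible.
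\end{lemma}

\begin{proof}
Let $V^\nu$ be the normalized closure. If $f$ is an equation of $\infty$ at the center of a valued point $y$ of $\bbI^n$, then $|f(y)|=\|y\|^{-1}$. Thus admissibility of the generic point, applied to the prime divisors of $V^\nu$, gives the modulus condition.

Assume the modulus condition, and let $(x,y)$ be a valued point of $V$ such that $x$ has a center on $X$. It lifts to $V^\nu$, and the lift has a center because $V^\nu$ is proper over $X$. Since $f/\theta$ is regular there, $|\theta(x)|^{-1}\le\|y\|$.
\end{proof}

\subsection{Relative cycles}\label{sec:relative}
Let $B$ be reduced. By a \emph{relative $t$-cycle} on a scheme $T$ over $B$ we mean an element of the group $z_{\equi}(T\times B/B,t)$ of Suslin--Voevodsky. We use the following facts from \cite[\S\S3.3--3.7]{SV}.
\begin{itemize}
\item[(R1)] A relative cycle $W$ can be pulled back along any morphism to $B$, compatibly with proper pushforward in $T$. In particular, it has a fiber $W(b)$ at each field-valued point $b$, which is a $t$-cycle supported in $|W|_b$. It is determined by its generic fibers.
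\item[(R2)] A closed subscheme which is flat of relative dimension $t$ defines a relative cycle. If $B$ is smooth, the relative cycles are exactly the equi-dimensional cycles, and pullback between smooth bases is that of intersection theory.
\item[(R3)] A finite correspondence $\gamma$ from a smooth scheme $S$ to $B$ gives a relative cycle $\gamma^*W$ over $S$, supported on the image of $|W|\times_B|\gamma|$. If $\gamma(s)=\sum n_i[b_i]$, with closed points $b_i$ of $B_{k(s)}$, then
\begin{equation}\label{eq:transfer}
(\gamma^*W)(s)=\sum n_i\operatorname{Tr}_{k(b_i)/k(s)}W(b_i),
\end{equation}
where $\operatorname{Tr}$ denotes pushforward. For smooth $B$ this is the usual action of correspondences. Composition of finite correspondences is a special case.
\end{itemize}
By a \emph{blow-up} of an integral scheme $B$ we mean the blow-up of a non-zero ideal. Finitely many integral closed subschemes of $T\times B$ dominating $B$ have flat strict transforms over a suitable blow-up \cite[I, Th.~5.2.2]{RG}.

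An \emph{envelope} is a proper morphism along which every field-valued point lifts. A blow-up of a smooth scheme is an envelope, because a regular local ring is dominated by a valuation ring of its fraction field with the same residue field.

\subsection{Bounded correspondences}
For a normed scheme $B$, let $c(\bbI^n,B)$ be the group of finite correspondences from $\bbI^n$ to $B$ such that $\|b\|\le\|s\|$ at all valued points $(b,s)$ of the support. We call them \emph{bounded}. They are stable under composition.

From now on, a \emph{presheaf} is an additive presheaf of abelian groups on the category of the schemes $\bbI^n$ and bounded correspondences. Examples are $c(-,B)$ and, by Lemma \ref{lem:valuative} and (R3), $\bbI^n\mapsto z^\equi_t(U;D,n)$. A presheaf $\sF$ has a complex $\sF(\bbI^\bullet)$, which is an exact functor of $\sF$. The notation $H_n\sF$ and the words ``acyclic'' and ``quasi-isomorphism'' refer to this complex.

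All the cubical groups below are extended cubical objects in the sense of \cite[\S1]{LevineSm}. Indeed, the structure maps other than faces are generated by projections, permutations, $y_i\mapsto1-y_i$ and $(y_1,y_2)\mapsto y_1y_2$. These do not increase norms, and they map each face flatly onto a face. By the normalization theorem (\cite[Lem.~1.6]{LevineSm} for cubes), we have in both cases:
\begin{equation}\label{eq:normalization}
\text{every homology class has a representative whose facets are all zero.}
\end{equation}

\subsection{Products as chains}\label{sec:products}
We regard $\bbI^d\times\square^q$ as a $(d+q)$-chain. In the cubical case it is a cube. In the simplicial case we identify $\square^1$ with $\Delta^1$ and use the shuffle triangulation, a signed sum of affine-linear isomorphisms $\Delta^{d+q}\to\Delta^d\times\square^q$. Cycles over $\bbI^d\times\square^q$ and correspondences from it are converted into chains in this way, and their boundaries obey the Leibniz rule.

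Let $s\mapsto(y,v)$ be one of these isomorphisms. Then
\begin{equation}\label{eq:productnorm}
\|s\|=\begin{cases}\max(\|y\|,|v_1|,\dots,|v_q|)&\text{(simplicial case),}\\
\|y\|\prod_i\max(1,|v_i|)&\text{(cubical case).}\end{cases}
\end{equation}
The map $s\mapsto y$ sends each face smoothly onto a face. Stratifying by fiber dimension therefore gives the following criterion. Suppose that $Z\subset T\times\bbI^d$ satisfies the face condition in dimension $t$. Then a closed set $Z'\subset T'\times\bbI^{d+q}$ satisfies it in dimension $t+g$ provided that
\begin{equation}\label{eq:criterion}
\dim Z'_s\le g+\max(t,\dim Z_y)\qquad\text{for all }s.
\end{equation}

\subsection{A codimension count}\label{sec:count}
Let $C$ be an integral subscheme of positive dimension in $\bbP^m$, over an algebraically closed field. Choose linear forms $l_0,l_1$ whose ratio is non-constant on $C$. The forms $l_0^il_1^{N-i}$ are linearly independent on $C$. Hence prescribing the value of a form of degree $N$ at the generic point of $C$ is a condition of codimension $\ge N+1$. The same holds for polynomials of degree $\le N$ on $\bbA^m$.

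We combine this with the following remark. Let $A$ be an affine space. If a constructible subset of $T\times A$ has codimension $>\dim T$ in every geometric fiber over $T$, then a general $k$-point of $A$ avoids its projection.

\section{Equi-dimensionalization of zero-cycles}\label{sec:zero}

Let $Y\subset\bbP^m\times\bbA^r$ be closed, with the norm defined by the coordinates of $\bbA^r$. This norm equals $\|\cdot\|_D$ for $X=\bbP^m\times\bbP^r$ and $D$ the divisor at infinity. We denote the resulting complex by $z_0(Y;\infty,\bullet)$.

By the valuative criterion, an admissible closed subset of $Y\times\bbI^n$ is proper over $\bbI^n$, and so finite over $\bbP^m\times\bbI^n$. In particular, $z_0^\equi(Y;\infty,n)=c(\bbI^n,Y)$.

\begin{proposition}\label{prop:zero}
The inclusion $c(\bbI^\bullet,Y)\subset z_0(Y;\infty,\bullet)$ is a quasi-isomorphism.
\end{proposition}

We will lower the maximal fiber dimension one step at a time, by deforming the diagonal of $\bbI^n$ inside a complete intersection.

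\subsection{Complete intersections through the diagonal}
Put $S=\bbI^n$ and fix $a\ge1$. Let $Z\subset\bbP^m\times S$ be a closed set which satisfies the face condition in dimension $0$ and has fibers of dimension $\le a$ over $S$. For a face $F$, put
\[
M_F=\bbP^m\times F\times F\times\bbA^1,\qquad\text{with coordinates }(x,z,y,u).
\]
It contains the reduced closed subschemes
\[
\widetilde Z_F=\{(x,z)\in Z\},\qquad\Lambda_F=\{z=y,\ u=0\}.
\]

\begin{lemma}\label{lem:CI}
For each face $F$ there is a subscheme $\Gamma_F\subset M_F$, defined by $d=\dim F$ sections $\Phi_1,\dots,\Phi_d$ of the pullback of some $\cO_{\bbP^m}(N)$, with the following properties.
\begin{itemize}
\item[(a)] $\Gamma_F$ contains the subschemes $\Lambda_F$ and $\Gamma_{F'}$ for all faces $F'\subset F$.
\item[(b)] We have $\|z\|\le\max(\|y\|,|u|)$ at all valued points of $\Gamma_F\cap\widetilde Z_F$.
\item[(c)] The map $(y,u)\colon(\Gamma_F\cap\widetilde Z_F)\setminus\Lambda_F\to F\times\bbA^1$ is quasi-finite.
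\item[(d)] Let $J_F$ be the set of $(x,y)\in Z_F$ such that $\det(\partial\Phi_i/\partial z_j)$ vanishes at $(x,y,y,0)$. Its fibers over $F$ have dimension $<a$.
\end{itemize}
\end{lemma}

Note that for $(x,y)\in Z_F\setminus J_F$, the projection $(x,y,u)\colon\Gamma_F\to\bbP^m\times F\times\bbA^1$ is \'etale at $(x,y,y,0)$.

\begin{proof}
We use induction on $d$. For a vertex, take $\Gamma_F=M_F$; then (c) is the face condition.

Let $d\ge1$. Let $\Theta$ be the scheme-theoretic union of $\Lambda_F$ and the $\Gamma_{F'}$ with $F'\subsetneq F$, and let $\cI$ be its ideal. Choose $N_0$ and finitely many global sections $f_l$ generating $\cI(N_0)$.

\emph{Step 1: derivatives of the $f_l$.} Let $(x,y)\in Z_F$ lie in none of the $J_{F'}$ with $F'\subsetneq F$, and put $\zeta=(x,y,y,0)$. We claim that the vectors $(\partial f_l/\partial z)(\zeta)$ span $k(\zeta)^d$.

Let $R$ be the completed local ring of $\bbP^m\times F\times\bbA^1$ at $(x,y,0)$. That of $M_F$ at $\zeta$ is $R[[z_1-y_1,\dots,z_d-y_d]]$. Put $\pi_0=u$, and let $\pi_1,\dots,\pi_b$ be equations of the facets $F_1,\dots,F_b$ of $F$ through $y$. These form part of a regular system of parameters of $R$. By \'etaleness, the completed ideal of $\Gamma_{F_i}$ is $(\pi_i,\ z-y-\psi_i)$ for some $\psi_i\in R^d$. That of $\Lambda_F$ has the same form with $i=0$ and $\psi_0=0$.

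Property (a) for smaller faces gives $\psi_i\equiv\psi_j$ modulo $(\pi_i,\pi_j)$. Indeed, both subschemes contain $\Gamma_{F_i\cap F_j}$ (or $\Lambda_{F_j}$ if $i=0$), which is itself a graph over $R/(\pi_i,\pi_j)$.

It follows that some $\psi\in R^d$ satisfies $\psi\equiv\psi_i$ modulo $\pi_i$ for all $i$. For if this holds for $i<j$, then $\psi_j-\psi$ is divisible by $\pi_0\cdots\pi_{j-1}$ in the factorial ring $R/(\pi_j)$, and we can correct $\psi$ by a multiple of this product. The entries of $z-y-\psi$ then belong to the completion of $\cI$. This proves the claim.

\emph{Step 2: equations satisfying (a) and (b).} Let $w_j$ be the functions defining the norm of $S$, and let $L$ be the $k$-span of $1$, $u$ and the $w_j(y)$. Let $C$ be a reduced irreducible component of $\Theta\cap\widetilde Z_F$. The inequality in (b) holds on $C$ by induction. So if $\lambda$ is an indeterminate, $w_j(z)\lambda$ lies in every valuation ring of $k(C)(\lambda)$ containing the graded ring $k[L\lambda]$. It is therefore integral over this ring. A homogeneous equation of integral dependence gives a function
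\begin{equation}\label{eq:integral}
E_j=w_j(z)^K+\sum_{i=1}^Kc_{ji}(y,u)\,w_j(z)^{K-i},\qquad c_{ji}\in L^i,
\end{equation}
which vanishes on $C$. After taking products and powers, we may assume that $E_j$ vanishes on the scheme $\Theta\cap\widetilde Z_F$. We may also assume that $K$ is independent of $j$ and exceeds the degrees of all the $f_l$ in $(z,y,u)$.

Take $N\ge N_0+2d+1$ so large that $H^1((\cI\cap\cI_{\widetilde Z_F})(N))=0$. Embed $F$ in an affine space by the $w_j$, and close up $Z_F$ in the product of $\bbP^m$ with the corresponding projective space. The boundary has dimension $\le d-1$. Hence there are forms $b_{ij}(x)$ of degree $N$ such that the $d$ sections $\sum_jb_{ij}(x)w_j^K$ have no common zero on the boundary. By the choice of $N$, there are $\Phi_i^0\in H^0(\cI(N))$ which agree with $\sum_jb_{ij}E_j$ on $\widetilde Z_F$. Set
\[
\Phi_i=\Phi_i^0+\sum_lh_{il}(x)f_l\qquad(1\le i\le d),
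\]
where the $h_{il}$ are forms of degree $N-N_0$. Then (a) holds.

Consider a valued point of $\widetilde Z_F$ with $\|z\|>\max(\|y\|,|u|)$. Scale the homogeneous coordinates of $x$ so that their largest absolute value is $1$. The center of $(x,z)$ lies on the boundary, so $|\sum_jb_{ij}(x)w_j(z)^K|=\|z\|^K$ for some $i$. The remaining terms of \eqref{eq:integral}, and all the terms $h_{il}f_l$, have strictly smaller absolute value. Thus $\Phi_i\ne0$ at this point. This proves (b) for every choice of $h=(h_{il})$.

\emph{Step 3: a general $h$ satisfies (c) and (d).} Fix a geometric point $(z,y,u)$ of $F\times F\times\bbA^1$. The fiber of $\widetilde Z_F\setminus\Theta$ over it is a subscheme of $\bbP^m$ of dimension $\le d$. Suppose that $\Phi_1,\dots,\Phi_{i-1}$ cut it down to dimension $\le d-i+1$. On each component of dimension $d-i+1$ some $f_l$ is non-zero. The vanishing of $\Phi_i$ on that component then prescribes the value of $h_{il}$ at its generic point, once the other forms are fixed.

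By \S\ref{sec:count}, the $h$ for which the final intersection is infinite thus have codimension $>2d+1$. So for general $h$ the intersection is finite for all $(z,y,u)$. By (b), the fiber of $\Gamma_F\cap\widetilde Z_F$ over $(y,u)$ is proper, so only finitely many $z$ occur in it. Together with (c) for smaller faces, this gives (c).

Now fix a geometric point $y$ of $F$ and an $a$-dimensional component $C$ of $Z_y$. By (d) for smaller faces, Step 1 applies at the generic point of $C$. Given the first $i-1$ rows of the Jacobian matrix there, choose a non-zero linear form on $k(C)^d$ which kills them. It does not kill some $\partial f_l/\partial z$. Hence the condition that row $i$ lie in the span of the previous rows prescribes $h_{il}$ on $C$, once the other forms are fixed. So the $h$ for which the determinant vanishes on $C$ have codimension $>d$, and \S\ref{sec:count} gives (d).
\end{proof}

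\subsection{Proof of Proposition \ref{prop:zero}}
Let $\Fil_a\subset z_0(Y;\infty,\bullet)$ consist of the cycles whose support has fibers of dimension $\le a$. It suffices to show that $\Fil_a/\Fil_{a-1}$ is acyclic for $a\ge1$. By \eqref{eq:normalization}, we need only consider $V\in\Fil_a$ of degree $n$ such that $V|_F\in\Fil_{a-1}$ for every facet $F$.

Apply Lemma \ref{lem:CI} to the image $Z$ of the finite map $|V|\to\bbP^m\times S$, and put $J=\bigcup_FJ_F$. Use coordinates $(p,z,y,u)$ on $Y\times S\times S\times\bbA^1$. Intersect $V\times S\times\bbA^1$ with the $n$ equations of $\Gamma_S$. On the set-theoretic intersection we have
\[
\|p\|\le\|z\|\le\max(\|y\|,|u|),
\]
so it is proper over the $(y,u)$-space. By (c), its fiber over $(y,u)$ is finite if $u\neq0$, and is the union of $|V|_y$ and a finite set if $u=0$. The intersection product is therefore a cycle $C$ of dimension $n+1$. Let $W$ be its pushforward along $(p,y,u)$. By \S\ref{sec:products}, $W$ defines an $(n+1)$-chain in $\Fil_a$. We compute its boundary modulo $\Fil_{a-1}$.

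First, $W|_{u=1}\in\Fil_0$. For the other terms, observe that by (c) and (d), the generic point of any $a$-dimensional component of a fiber lies over a point $(x,y,y,0)$ with $(x,y)\in Z\setminus J$. So it suffices to compute the cycles near such points.

Near such a point, $\Lambda_S\subset\Gamma_S\cap\{u=0\}$ is a closed immersion of schemes \'etale over $\bbP^m\times S$, hence an equality. There, $C|_{u=0}$ is the diagonal copy of $V$. Thus $W|_{u=0}\equiv V$.

Similarly, if $F$ is a facet containing $y$, then $\Gamma_F\subset\Gamma_S\cap\{y\in F\}$ is an equality near the point, both being \'etale over $\bbP^m\times F\times\bbA^1$. The regular immersion of $\Gamma_F$ factors through $\{z\in F\}$. So in this neighborhood $C|_{y\in F}$ is a pullback of the cycle $V|_F$, and lies over $\Supp(V|_F)$. The latter has fibers of dimension $<a$. Hence $W|_{F\times\bbA^1}$ has no fiber of dimension $a$.

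We conclude that $\partial W\equiv\pm V$ modulo $\Fil_{a-1}$. \qed

\section{Subdivision and the universal translation}\label{sec:translation}

\subsection{The universal translation}
Fix $n\ge1$ and put $S=\bbI^n$. For a face $F$, let $T_F$ be the vector space of translations of the affine space $F$. Put
\[
G=\prod_FT_F,\qquad g=\dim G,\qquad\bfA=S\times\prod_F\bbA^1,
\]
where $F$ runs over all faces. Consider the smooth map
\[
\phi\colon G\times\bfA\to S,\qquad\phi(e,y,u)=y+\sum_Fu_Fe_F .
\]
Write $\nu=\max(1,\max_F|u_F|)$. Give $\bfA$ the norm $\max(\|y\|,\nu)$ in the simplicial case and $\|y\|\nu^n$ in the cubical case. Then
\begin{equation}\label{eq:phibound}
\|\phi(e,y,u)\|\le\|(y,u)\|\quad\text{whenever $e$ has a center on $G$.}
\end{equation}

A \emph{flag of level $d$} is a chain of faces $\bfF=(F_d\subset F_{d+1}\subset\dots\subset F_n=S)$ with $\dim F_j=j$. Let $P_\bfF\subset\bfA$ be defined by $y\in F_d$ and $u_F=0$ for $F\notin\bfF$. With $u_j=u_{F_j}$ and $[d,n]=\{d,\dots,n\}$, we have $P_\bfF=F_d\times\bbA^{[d,n]}$. Let $P^\circ_\bfF$ be its open subset where $u\ne0$.

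At a point $(y,u)$ of $P_\bfF^\circ$, the map $\phi(-,y,u)$ is an affine-linear surjection onto the largest face $F$ with $u_F\neq0$. Therefore, if $Z\subset T\times S$ satisfies the face condition in dimension $t$, its inverse image in $T\times G\times\bfA$ satisfies
\begin{equation}\label{eq:fibers}
\dim(\phi^{-1}Z)_{(y,u)}\le t+g\ \text{ on }P^\circ_\bfF,\qquad(\phi^{-1}Z)_{(y,0)}=Z_y\times G .
\end{equation}

\subsection{The homotopy}\label{sec:homotopy}
Let $\Sigma_0$ be a smooth fan subdividing the orthant $\bbR_{\ge0}^{[0,n]}$, and denote the standard basis vectors by $\varepsilon_j$. Inductively, let $\Sigma_{d+1}$ consist of the images modulo $\varepsilon_d$ of the cones of $\Sigma_d$ which contain $\varepsilon_d$. Then $\Sigma_d$ is a smooth subdivision of $\bbR_{\ge0}^{[d,n]}$. We can make each $\Sigma_d$ refine a prescribed rational subdivision, by letting $\Sigma_0$ refine all their inverse images.

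Order the rays of each $\Sigma_d$, by descending induction on $d$, so that $\varepsilon_d$ comes first and its neighbors are ordered like their images in $\Sigma_{d+1}$. For a cone $\tau\in\Sigma_d$ with primitive generators $r_1<\dots<r_q$, let
\[
m_\tau\colon\square^q\to\bbA^{[d,n]},\qquad v\mapsto\Bigl(\prod_iv_i^{r_{ij}}\Bigr)_{j\in[d,n]} .
\]
Put $\kappa_d=\sum_\tau\det(r_1,\dots,r_{n-d+1})\,m_\tau$, the sum being over the maximal cones. Let $\kappa_{n+1}$ be the point $\bbA^0$. Then
\begin{equation}\label{eq:kappa}
\partial\kappa_d=-\{0\}\times\kappa_{d+1}+\sum_{j>d}\beta_{d,j}+\beta_d',
\end{equation}
where $\beta_{d,j}$ is a chain in $\{u_j=0\}$, and $\beta'_d$ is a combination of maps $m_\tau$ with $\tau$ in the boundary of the orthant. To see this, note that the faces $v_i=1$ cancel along interior walls and leave $\beta'_d$. The faces $v_i=0$ with $r_i=\varepsilon_d$ give the first term. Every other $r_i$ has $r_{ij}>0$ for some $j>d$, so its face $v_i=0$ lies in $\{u_j=0\}$.

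For $N\ge1$, let $\rho_N$ be the finite correspondence on an affine space which takes the $N$-th roots of all coordinates. It is the transpose of the $N$-th power map. For the inclusion $i$ of a coordinate hyperplane we have $\rho_N\circ i=N\cdot i\circ\rho_N$.

Let $\sgn(\bfF)$ be the product of the signs with which $F_j$ occurs in $\partial F_{j+1}$, for $d\le j<n$. Define signs by $\sigma_n=(-1)^{n+1}$ and $\sigma_{d+1}=(-1)^d\sigma_d$. Using \S\ref{sec:products}, we set
\[
H=\sum_{d=0}^n\ \sum_{\bfF\text{ of level }d}\sigma_d\sgn(\bfF)\,N^d\cdot F_d\times(\rho_N\circ\kappa_d).
\]
This is a finite correspondence from $\bbI^{n+1}$ to $\bfA$, whose term for $\bfF$ takes values in $P_\bfF$. Let $\iota\colon S\to\bfA$ be the map $y\mapsto(y,0)$.

\begin{lemma}\label{lem:H}
Fix $\Sigma_0$. For all sufficiently large $N$, every term of $H$ is bounded, and
\[
\partial H=N^{n+1}\iota+H_1+H_2
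\]
with bounded correspondences $H_1,H_2$ of the following kind.
\begin{itemize}
\item[(i)] $H_1$ is a combination of chains $F_d\times(\rho_N\circ\beta_{d,n})$ in $P_\bfF\cap\{u_n=0\}$, with $d<n$.
\item[(ii)] $H_2$ is a combination of chains $F_d\times(\rho_N\circ m_\tau)$ in $P^\circ_\bfF$, where $\tau\in\Sigma_d$ and some coordinate of $m_\tau$ is identically $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ bound the degrees of all the monomials above, and let $N\ge nA$. On each term we have $\nu^n\le\max(1,\max_i|v_i|)$. By \eqref{eq:productnorm}, the terms and their faces are bounded.

Expand $\partial H$ by the Leibniz rule and \eqref{eq:kappa}. For a flag of level $d<n$, the first term of \eqref{eq:kappa} contributes
\[
-(-1)^d\sigma_d\sgn(\bfF)N^{d+1}\cdot F_d\times(\rho_N\circ\kappa_{d+1}).
\]
These cancel the terms involving $\partial F_{d+1}$ which come from flags of level $d+1$. For $d=n$ the contribution is $N^{n+1}\iota$.

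For $d<j<n$, the chain $F_d\times(\rho_N\circ\beta_{d,j})$ in $\bfA$ does not depend on $F_j$. There are exactly two faces strictly between $F_{j-1}$ and $F_{j+1}$, and they give opposite signs. So these terms cancel as well. The terms with $\beta_{d,n}$ form $H_1$, and those with $\beta'_d$ form $H_2$.
\end{proof}

\subsection{The action on cycles}\label{sec:action}
Let $V\in z_t(U;D,n)$, and let $\cV=\phi^*V$, a cycle on $U\times G\times\bfA$. Consider the set-theoretic pullback of $|\cV|$ along a term of $H$, $H_1$ or $H_2$. It satisfies the face condition in dimension $t+g$, by \eqref{eq:fibers} and \eqref{eq:criterion}. It also satisfies the modulus condition for the divisor $D\times G$ on $X\times G$. Indeed, if $(x,e)$ has a center on $X\times G$, then \eqref{eq:phibound} gives
\begin{equation}\label{eq:modG}
\|x\|_D\le\|\phi(e,y,u)\|\le\|(y,u)\|\le\|s\|.
\end{equation}
We thus obtain an identity in $z_{t+g}(U\times G;D\times G,\bullet)$:
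\begin{equation}\label{eq:homotopy}
\partial H^*\cV=N^{n+1}\,V\times G+H_1^*\cV+H_2^*\cV .
\end{equation}
We record three facts about it.
\begin{itemize}
\item[(H1)] Over $P_\bfF\cap\{u_n=0\}$, with $\bfF$ of level $<n$, the map $\phi$ takes values in $F_{n-1}$. So the corresponding term of $H_1^*\cV$ is the pullback of the cycle $V|_{F_{n-1}}$.
\item[(H2)] Each term of $H_2^*\cV$ is equi-dimensional, by \eqref{eq:fibers}.
\item[(H3)] Finitely many given cycles in $z_{t+g}(U\times G;D\times G,\bullet)$ restrict, at a general $e\in G(k)$, to cycles in $z_t(U;D,\bullet)$. This is compatible with faces and degeneracies. The face condition follows from the dimension of general fibers over $G$, and the modulus condition from Lemma \ref{lem:valuative}.
\end{itemize}

\subsection{Excision for zero-cycles}

\begin{proposition}\label{prop:excision}
Let $Y\subset\bbP^m\times\bbA^r$ be closed, let $E\subset Y$ be closed, and put $U=Y\setminus E$. Then restriction
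\[
z_0(Y;\infty,\bullet)/z_0(E;\infty,\bullet)\to z_0(U;\infty,\bullet)
\]
is an injective quasi-isomorphism.
\end{proposition}

\begin{proof}
Call a cycle on $U\times\bbI^p$ or $U\times G\times\bbI^p$ \emph{extendable} if the closure of its support over $Y$ satisfies the face condition. The map in question is injective, and its image consists of the extendable cycles. It is bijective in degree $0$. By \eqref{eq:normalization}, a homology class of degree $n\ge1$ of the cokernel is represented by a cycle $V$ whose facets are extendable. Let $Z\subset Y\times S$ be the closure of $|V|$.

\emph{Choice of the fan.} Fix a flag $\bfF$ of level $d$. For $u\in\bbG_m^{[d,n]}$ put
\[
Z(u)=\{(p,e,y)\in Y\times G\times F_d\mid(p,\phi(e,y,u))\in Z\}.
\]
Since $G\times F_d\to S$ is an affine-linear surjection, $\dim Z(u)\le d+g$. The torus acts on $G$ by scaling the factors $T_{F_j}$, and $Z(u)=u^{-1}Z(1)$.

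Take the closure of $Z(1)$ in $\bbP^m\times\bbP^r\times\bbP(k\oplus G)\times\bbP^d$. Embed the Hilbert scheme containing it equivariantly in a projective space. In a basis of weight vectors, the orbit map has the form $u\mapsto[c_\chi u^\chi]$. It therefore extends to the toric variety of any fan on whose cones the function $\min_{c_\chi\ne0}\langle\chi,-\rangle$ is linear.

Choose $\Sigma_0$ so that $\Sigma_d$ has this property for every $d$ and every flag of level $d$. Pulling back the flat universal family, we see that the closure of the family $Z(u)$ over the toric variety of $\Sigma_d$ has all fibers of dimension $\le d+g$. Now let $N$ be large and consider \eqref{eq:homotopy}.

\emph{The cycle $H_1^*\cV$ is extendable.} This follows from (H1), by applying \eqref{eq:fibers} and \eqref{eq:criterion} to the closure of $\Supp(V|_{F_{n-1}})$.

\emph{The cycle $H_2^*\cV$ is extendable.} Consider the term given by $F_d\times(\rho_N\circ m_\tau)$, where the $j$-th coordinate of $m_\tau\colon\square^q\to\bbA^{[d,n]}$ is $1$. We show that its closure has fibers of dimension $\le g$ over $F_d\times\square^q$. We may work over $\bar k$.

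By (H2), the part over $v\in\bbG_m^q$ is dense in the support. After the finite substitution $v_i=(v_i')^N$, this part lies in the union of the families $Z(\zeta\, m_\tau(v'))$, where $\zeta$ runs over the tuples of $N$-th roots of unity. Let $Z'\subset Y\times G\times F_d\times\square^q$ be the closure of one of them. The map $\zeta\,m_\tau$ lifts to a morphism from $\square^q$ to the toric variety of $\Sigma_d$. Hence $Z'$ has fibers of dimension $\le d+g$ over $\square^q$.

Moreover, $Z'$ is invariant under the translations
\[
(y,e_{F_j})\mapsto(y+\zeta_jb,\ e_{F_j}-b),\qquad b\in T_{F_d}\subset T_{F_j}.
\]
These act transitively on $F_d$. So the fibers over $F_d\times\square^q$ have dimension $\le g$, as claimed.

Finally, restrict \eqref{eq:homotopy} to a general $e\in G(k)$. The last two terms remain extendable. Thus $N^{n+1}$ kills the class of $V$ for all large $N$. Taking two consecutive values of $N$ shows that the class is zero.
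\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

Blow-ups and envelopes of a normed scheme are given the pulled-back norm. Let $\sF$ be a presheaf and $S=\bbI^p$. Call $\xi\in\sF(S)$ \emph{negligible} if there is a blow-up $\pi\colon S'\to S$ such that
\[
(\pi\circ\delta)^*\xi=0\qquad\text{for all $q$ and all }\delta\in c(\bbI^q,S').
\]
Negligible sections form a subgroup, since two blow-ups are dominated by a third. Call $\sF$ negligible if all its sections are. This property passes to subpresheaves, quotients and direct sums.

\begin{lemma}\label{lem:envelope}
Let $f\colon Y\to B$ be an envelope of a normed scheme. Then the cokernel $\sC(Y/B)$ of $c(-,Y)\to c(-,B)$ is negligible. Consequently, the negligible sections of any presheaf form a subpresheaf.
\end{lemma}

\begin{proof}
Let $\Gamma\subset B\times S$ be an integral bounded correspondence. Lift its generic point to $Y\times S$ without extending the residue field, and let $\Gamma'$ be the closure of the lift. It is proper and birational over $\Gamma$. Choose a blow-up $\pi\colon S'\to S$ over which the strict transform $\Gamma''$ of $\Gamma'$ is flat, and hence finite.

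The relative cycles $f_*\Gamma''$ and $\pi^*\Gamma$ have the same generic fiber, so they are equal. For $\delta\in c(\bbI^q,S')$ we obtain $\Gamma\circ\pi\circ\delta=f\circ\delta^*\Gamma''$, and $\delta^*\Gamma''$ is bounded. This proves the first assertion.

If $\xi\in\sF(S)$ is negligible, then the map $c(-,S)\to\sF$ defined by $\xi$ factors through some $\sC(S'/S)$. So all pullbacks of $\xi$ are negligible.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Every negligible presheaf is acyclic.
\end{theorem}

\begin{proof}
Let $n\ge0$, and assume inductively that $H_{n-1}$ vanishes on negligible presheaves. By the long exact sequence, if $\sF$ is negligible and $H_n\sF=0$, then $H_n$ vanishes on every quotient of $\sF$.

Every negligible presheaf is a quotient of a direct sum of presheaves $\sC(Y/S)$, with $Y$ a blow-up of some $S=\bbI^p$. So it suffices to treat one of these. For closed $B\subset S$, the inverse image $Y_B$ is an envelope of $B$. We prove $H_n\sC(Y_B/B)=0$ by Noetherian induction on $B$.

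Let $B$ be non-empty. Let $Y'\subset Y_B$ be the closure of a lift, with the same residue field, of a generic point of $B$. Choose a closed $B'\subsetneq B$ such that $Y'\to B$ is an isomorphism over $U=B\setminus B'$, and let $E\subset Y'$ be the inverse image of $B'$. Consider the sequence
\[
0\to\frac{c(-,Y')}{c(-,E)}\to\frac{c(-,B)}{c(-,B')}\to\sC\bigl((Y'\sqcup B')/B\bigr)\to0 .
\]
The four normed schemes $Y',E,B,B'$ are of the type considered in \S\ref{sec:zero}. The first two terms inject compatibly into $z_0(U;\infty,-)$, so the sequence is exact. Both injections are quasi-isomorphisms by Propositions \ref{prop:zero} and \ref{prop:excision}. Hence the third term is acyclic. It is negligible by Lemma \ref{lem:envelope}.

This third term surjects onto the cokernel of
\[
\sC(Y_{B'}/B')\to\sC(Y_B/B),
\]
so $H_n$ vanishes on that cokernel. It also vanishes on the image, by the Noetherian induction hypothesis. Thus $H_n\sC(Y_B/B)=0$.
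\end{proof}

\section{Proof of the quasi-isomorphism}\label{sec:proof}

We return to an arbitrary pair $(X,D)$ and an integer $t\ge0$. Fix $n\ge1$, and let $G$ be the affine space of \S\ref{sec:translation}. For a locally closed $U\subset X\setminus|D|$, define presheaves
\[
\sZ_U\subset\sZ'_U\subset\sZ^G_U
\]
as follows. Put $\sZ^G_U(\bbI^p)=z^\equi_{t+g}(U\times G;D\times G,p)$. Let $\sZ'_U$ consist of the cycles whose support projects to admissible points of $U\times\bbI^p$. Thus in $\sZ'_U$ the inequality $\|x\|_D\le\|s\|$ is required even when $e$ has no center on $G$. Finally, put $\sZ_U(\bbI^p)=z_t^\equi(U;D,p)$, embedded by $W\mapsto W\times G$.

\subsection{Removing the auxiliary affine space}

\begin{proposition}\label{prop:remove}
The inclusion $\sZ_U\subset\sZ'_U$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
\emph{Reduction to affine $U$.} Let $U_0\subset U$ be open, with complement $U_1$. Restriction gives an injection $\sZ_U/\sZ_{U_1}\to\sZ_{U_0}$. We claim that its cokernel is negligible.

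Let $W\in\sZ_{U_0}(\bbI^p)$ be integral. Its closure in $U\times\bbI^p$ is admissible by Lemma \ref{lem:valuative}. Choose a blow-up $\pi\colon S'\to\bbI^p$ over which the strict transform $W'$ of this closure is flat. For a bounded correspondence $\delta$ to $S'$, the cycle $\delta^*W'$ is a section of $\sZ_U$ which restricts to $(\pi\circ\delta)^*W$. This proves the claim.

The same argument applies to $\sZ'$. By Theorem \ref{thm:vanishing}, the five lemma and Noetherian induction, we may now assume that $U$ is affine, say closed in $\bbA^m$.

\emph{The affine case.} By \eqref{eq:normalization}, consider $W\in\sZ'_U(\bbI^p)$ whose facets lie in $\sZ_U$. We claim that there is a morphism $f\colon U\to G\cong\bbA^g$ such that
\[
\{(x,s)\mid(x,f(x),s)\in|W|\}
\]
has fibers of dimension $\le t$ over $\bbI^p$.

We choose its coordinates $f_i$ successively, as polynomials of degree $\le p$. Suppose that the equations $e_j=f_j(x)$ for $j<i$ cut every geometric fiber of $|W|$ down to dimension $\le t+g-i+1$. Let $C$ be a component of exactly this dimension. If $x$ is constant on $C$, then $t=0$ and $e_i,\dots,e_g$ are free coordinates on $C$, so $e_i-f_i(x)$ does not vanish on $C$. Otherwise its vanishing on $C$ is a condition of codimension $>p$ on $f_i$. By \S\ref{sec:count}, a general $f_i$ lowers the bound by one in all fibers at once. The claim follows.

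Pull $W$ back along the morphism of smooth $U$-schemes
\begin{align*}
h\colon U\times G\times\bbI^p\times\square^1&\to U\times G\times\bbI^p,\\
(x,e,s,v)&\mapsto(x,\ (1-v)e+vf(x),\ s).
\end{align*}
The fibers of $h^{-1}|W|$ over $(s,v)$ have dimension $\le t+g$. For $v\ne1$ they are isomorphic to those of $|W|$, and for $v=1$ this is the claim. Since $h$ changes neither $x$ nor $s$, the cycle $h^*W$ defines a chain in $\sZ'_U$.

Its restriction to $v=0$ is $W$. Its restrictions to $v=1$ and to the facets of $\bbI^p$ are products with $G$, so they lie in $\sZ_U$. Thus $W$ is a boundary modulo $\sZ_U$.
\end{proof}

\subsection{Shrinking the translation}
From now on $U=X\setminus|D|$, and we drop it from the notation. Let $V\in z_t(X|D,n)$ be a cycle with equi-dimensional facets. Take any fan $\Sigma_0$, for instance the trivial one, and a large $N$. By (H1), (H2) and \eqref{eq:fibers}, the cycle
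\[
W=H_1^*\cV+H_2^*\cV
\]
belongs to $\sZ^G(\bbI^n)$. By \eqref{eq:homotopy}, $\partial W=-N^{n+1}\partial V\times G$ lies in $\sZ$.

\begin{proposition}\label{prop:shrink}
The class of $W$ in $H_n(\sZ^G/\sZ')$ is zero.
\end{proposition}

\begin{proof}
We first enlarge $\sZ^G/\sZ'$ so as to allow discontinuous families. For a normed scheme $B$, let $\Pi(B)$ be the group of all families $\xi=(\xi(b))_{b\in B}$, where $\xi(b)$ is a $(t+g)$-cycle on $(U\times G)_{k(b)}$. By extension of scalars, such a family has a value at every field-valued point. Formula \eqref{eq:transfer} defines pullbacks of families along finite correspondences. These are functorial, because pushforward of cycles is transitive and commutes with field extensions.

Let $\Pi'(B)\subset\Pi(B)$ consist of the families such that the support of every $\xi(b)$ maps to admissible points of $U\times B$. Bounded correspondences preserve this condition. Thus $\Pi'\subset\Pi$ are presheaves. By (R1) and (R3), taking fibers embeds $\sZ^G$ in $\Pi$. We have $\sZ^G\cap\Pi'=\sZ'$ by Lemma \ref{lem:valuative}.

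Let $\sQ\subset\Pi/\Pi'$ consist of the sections whose image in $\Pi/(\Pi'+\sZ^G)$ is negligible. It is a subpresheaf by Lemma \ref{lem:envelope}. By Theorem \ref{thm:vanishing}, the inclusion
\[
\sZ^G/\sZ'\subset\sQ
\]
is a quasi-isomorphism. So it suffices to show that $W$ is a boundary in $\sQ$.

Define $\xi\in\Pi(\bfA)$ to be zero outside $\bigcup_\bfF P^\circ_\bfF$. At a point of this union, put
\[
\xi(y,u)=\phi(-,y,u)^*(V|_F),
\]
where $F$ is the largest face with $u_F\ne0$. By \eqref{eq:fibers}, $\cV$ restricts to a relative cycle over each $P_\bfF^\circ$, and $\xi$ is its family of fibers there.

We claim that $H^*\xi$ defines a section of $\sQ$. Fix $\bfF$. Take the closures, in $U\times G\times P_\bfF$, of the components of $\cV|_{P^\circ_\bfF}$. Choose a blow-up $\pi\colon P'\to P_\bfF$ making their strict transforms flat. With the original multiplicities, these form a relative cycle $\cV'$ over $P'$, which lies over $\phi^{-1}|V|$.

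By (R1), $\cV'$ agrees with $\pi^*\xi$ where $u\neq0$. At a point over $(y,0)$, its fiber is supported in $|V|_y\times G$, and $\|x\|_D\le\|y\|=\|(y,0)\|$ holds on this set. Therefore
\[
\pi^*\xi\equiv\cV'\pmod{\Pi'(P')}.
\]
For a bounded correspondence $\delta$ to $P'$, the cycle $\delta^*\cV'$ is a section of $\sZ^G$, by (R3) and the estimate \eqref{eq:modG}. It follows that the map
\[
c(-,P_\bfF)\to\Pi/(\Pi'+\sZ^G),\qquad\gamma\mapsto\gamma^*\xi,
\]
factors through $\sC(P'/P_\bfF)$. Its image is negligible by Lemma \ref{lem:envelope}. Applying this to the terms of $H$ proves the claim.

By Lemma \ref{lem:H},
\[
\partial H^*\xi=N^{n+1}\iota^*\xi+H_1^*\xi+H_2^*\xi .
\]
Here $\iota^*\xi=0$ and $H_2^*\xi=H_2^*\cV$. For the remaining term, let $\bfF$ have level $<n$. Since $V|_{F_{n-1}}$ is equi-dimensional, its pullback along $\phi$ is a relative cycle over the whole of $P_\bfF\cap\{u_n=0\}$. Its fibers agree with $\xi$ for $u\neq0$ and are supported in $|V|_y\times G$ for $u=0$. By (H1), $H_1^*\xi\equiv H_1^*\cV$ modulo $\Pi'$. Hence $\partial H^*\xi=W$ in $\sQ$.
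\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $z_t(X|D,\bullet)/z^\equi_t(X|D,\bullet)$ is acyclic. It vanishes in degree $0$.

Suppose first that $k$ is infinite. By \eqref{eq:normalization}, a homology class of degree $n\ge1$ is represented by a cycle $V$ with equi-dimensional facets. Form $W$ as above. By Propositions \ref{prop:remove} and \ref{prop:shrink}, its class in $H_n(\sZ^G/\sZ)$ is zero. So, modulo degenerate cycles in the cubical case,
\[
W=W_0\times G+\partial C,\qquad W_0\in z_t^\equi(X|D,n),\quad C\in\sZ^G(\bbI^{n+1}).
\]
Then \eqref{eq:homotopy} becomes
\[
(N^{n+1}V+W_0)\times G=\partial(H^*\cV-C).
\]
Restricting to a general $e\in G(k)$ as in (H3), we find that $N^{n+1}$ kills the class of $V$. This holds for two consecutive values of $N$, so the class is zero.

Now let $k$ be finite and let $\ell$ be a prime. By Lemma \ref{lem:valuative}, admissibility is insensitive to algebraic extensions of $k$. Both complexes therefore have pullback and pushforward maps for finite extensions, and they commute with increasing unions of such extensions. The union of the extensions of $\ell$-power degree is infinite, so a given homology class dies over one of them. Pushing forward shows that it is killed by a power of $\ell$. Using two different primes, we conclude that it is zero.
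\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:suslin}]
Since $D$ is effective, a closed subset of $(X\setminus|D|)\times\square^n$ satisfying the modulus condition is closed in $X\times\square^n$. It is therefore proper over $\square^n$. Hence the generators of the cubical group $z_0^\equi(X|D,n)$ are exactly the integral finite correspondences which satisfy the modulus condition. This identifies $z_0^\equi(X|D,\bullet)$ with the complex defining $H^S_n(X,D)$ in \cite[Def.~3.1, Rem.~3.2]{RY}, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
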